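\documentclass{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amssymb,enumitem,hyperref}
\setlist[enumerate]{label=(\roman*)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Sn}[1]{\mathbb{S}^{#1}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\pto}{\to_\ast}
\newcommand{\peq}{\simeq_\ast}
\newcommand{\Tr}[1]{\lVert #1\rVert}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\fib}{fib}

\begin{document}

\title{On the splitting of central types in univalent foundations}
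\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A pointed type $A$ is central if evaluation identifies the component of the identity in $A=A$ with $A$ itself, as happens for the circle. Buchholtz, Christensen, Flaten and Rijke asked whether every central type is a product of Eilenberg--Mac~Lane types. We show that this statement is independent of homotopy type theory. It is provable for truncated types with finitely presented homotopy groups, and it holds for all spaces, but already for $2$-types it implies the axiom of choice. In an arbitrary $\infty$-topos, we identify the truncated central objects with the connected truncated complexes that have no negative self-extensions.
\end{abstract}

\maketitle

\section{Introduction}

Homotopy type theory (HoTT) treats types as homotopy types~\cite{HoTT}. Its theorems hold for spaces~\cite{KL} and in every Grothendieck $\infty$-topos~\cite{Shulman}. A question posed in this language can therefore have different answers in different models.

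The univalence axiom makes $A=A$ the type of symmetries of a type $A$. Cagne, Buchholtz, Kraus and Bezem~\cite{CBKB} study these symmetries through the fiber sequence of evaluation at a base point,
\begin{equation}\label{eq:ev}
  (A\pto A)\longrightarrow (A\to A)\xrightarrow{\ \mathrm{ev}\ } A .
\end{equation}
For the circle, evaluation maps each component of $\Sn1=\Sn1$ equivalently to $\Sn1$. They derive this from a univalent form of Gottlieb's theorem~\cite{Gottlieb}. For $n\geq2$ they show that each component of $\Sn n=\Sn n$ has fundamental group $\ZZ/2$, so the higher spheres behave differently.

The types that behave like the circle have a name. Following Buchholtz, Christensen, Flaten and Rijke~\cite{BCFR}, a pointed type $A$ is \emph{central} if $\mathrm{ev}$ restricts to an equivalence from the component of $\id_A$ to $A$. From this condition alone they construct an infinite delooping of $A$. Every $K(G,n)$ with $G$ abelian and $n\geq1$ is central, and so are some products, such as $K(\ZZ/2,1)\times K(\ZZ,2)$. They leave open the following question.
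\begin{quote}
\emph{Is every central type a product of Eilenberg--Mac~Lane types?}
\end{quote}
The best earlier result we know is theirs: the answer is yes for a truncated type with only two nonzero homotopy groups, both finitely presented~\cite[Sec.~5]{BCFR}.

In this paper we settle the question. We remove the bound on the number of homotopy groups, with no additional axioms. The finiteness hypothesis, on the other hand, cannot be dropped: for central $2$-types with torsion $\pi_1$ and torsion-free $\pi_2$, a positive answer is equivalent to the axiom of choice. For spaces the answer is always yes, so the general statement is independent of HoTT. We also determine what remains true in every $\infty$-topos.

Our first step resembles the treatment of the fiber of \eqref{eq:ev} in~\cite[Sec.~7]{CBKB}. When this fiber is a loop space, its components are all equivalent, and one can compute at the constant map in place of the identity. For a central type this shows that the deloopings of the fiber are truncated. Maps from spheres into them then extend over Eilenberg--Mac~Lane types, and these extensions produce the splitting.

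Two classical results are close to ours. For spaces, the positive answer can also be deduced from Bousfield's key lemma on discrete mapping spaces~\cite[Sec.~5]{Bousfield}. That lemma concerns infinite symmetric products, and it does not give our results in type theory. The last step of our derivation of choice adapts an argument of Blass~\cite{Blass} about divisible groups. We say more about both in Section~\ref{sec:summary}.

\paragraph{\bf Setting and assumptions.}
Sections~\ref{sec:extension}--\ref{sec:choice} take place in the type theory of~\cite{HoTT}, with univalence, pushouts and truncations. Neither excluded middle nor choice is assumed. The \emph{axiom of choice} is the statement for families of sets in~\cite[Sec.~3.8]{HoTT}. Section~\ref{sec:topos} is written in ordinary classical mathematics.

We write $X\pto Y$ for the type of pointed maps, pointed at the constant map, and $\Tr X_n$ for the $n$-truncation. For Eilenberg--Mac~Lane types and their uniqueness we refer to~\cite{LF,BvDR}. We take $K(\ZZ,n)$ to be $\Tr{\Sn n}_n$, and write $\deg_m$ for its self-map of degree $m$. By convention $\ZZ/0=\ZZ$.

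A pointed type \emph{splits} if it is merely equivalent, as a pointed type, to $\prod_{k\geq1}K(G_k,k)$ for some abelian groups $G_k$. If the type is $t$-truncated, the factors with $k>t$ are contractible. An abelian group is \emph{torsion} if each element is merely killed by some $m\geq1$. It is \emph{torsion-free} if multiplication by each $m\geq1$ is injective, and \emph{uniquely divisible} if these maps are bijective.

\paragraph{\bf Contributions and overview of the paper.}
In Section~\ref{sec:extension} we show that every homotopy class of a central type extends over an Eilenberg--Mac~Lane type. In Section~\ref{sec:fp} we deduce that truncated central types with finitely presented homotopy groups split. Section~\ref{sec:choice} proves the equivalence with the axiom of choice. In Section~\ref{sec:topos} we classify the truncated central objects of any $\infty$-topos and all central spaces, and we conclude independence. Section~\ref{sec:summary} compares the results with earlier work, and Section~\ref{sec:conclusion} records what we have not proved. Appendix~\ref{app:proofs} contains two deferred proofs.

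\section{Homotopy classes of a central type}\label{sec:extension}

The goal of this section is an extension theorem that holds for every central type.

\begin{thm}\label{thm:extension}
Let $A$ be central, let $k\geq1$ and $m\geq0$, and let $x:\pi_k(A)$ satisfy $mx=0$. Then there merely is a pointed map $K(\ZZ/m,k)\pto A$ that sends $1$ to $x$ on $\pi_k$.
\end{thm}

We need the following known facts.

\begin{thm}[{\cite[Prop.~3.6 and Sec.~4]{BCFR}}]\label{thm:bcfr}\leavevmode
\begin{enumerate}
\item A pointed type $A$ is central if and only if it is a connected H-space and $A\pto\Omega A$ is contractible.
\item A central type has a unique connected delooping, and this delooping is again central.
\end{enumerate}
\end{thm}

Fix a central type $A$. The delooping in (ii) is connected and locally small, hence equivalent to a small type~\cite{Rijke}. So we can iterate, and we obtain central types $A_n$ with $A_0=A$ and $\Omega A_{n+1}\peq A_n$. For a pointed type $X$, put
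\[
  F_n(X):=(X\pto A_n).
\]
A pointed map $r:X'\pto X$ induces $r^*:F_n(X)\pto F_n(X')$. Note that $F_0(A)$ is the fiber of \eqref{eq:ev}.

Function extensionality gives pointed equivalences $\Omega F_{n+1}(X)\peq F_n(X)$, natural in $X$. Composing them gives natural equivalences
\[
  \theta_X:\Omega^nF_n(X)\peq(X\pto A).
\]
For $n\geq1$, the map $\theta_X$ turns concatenation of loops into pointwise concatenation in $A\peq\Omega A_1$. We write the latter operation additively. For $X=\Sn k$ with $k\geq1$, it induces the usual addition on $\pi_k(A)$, by the Eckmann--Hilton argument.

\begin{lem}\label{lem:truncated}
The type $F_n(A)$ is $n$-truncated.
\end{lem}
\begin{proof}
By \cite[Thm.~7.2.9]{HoTT}, it suffices to show that $\Omega^{n+1}(F_n(A),f)$ is contractible for each $f$. Since $F_n(A)$ is the loop space of $F_{n+1}(A)$, translation by $f$ is a self-equivalence that takes the constant map to $f$, as in~\cite[Prop.~3.11]{CBKB}. So we may assume that $f$ is constant. Then
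\[
  \Omega^{n+1}F_n(A)\simeq\Omega(A\pto A)\simeq(A\pto\Omega A),
\]
which is contractible by Theorem~\ref{thm:bcfr}(i).
\end{proof}

\begin{lem}\label{lem:mu}
For $n\geq1$ there is a pointed map $\mu:K(\ZZ,n)\pto F_n(A)$ such that:
\begin{enumerate}
\item $\theta_A\circ\Omega^n\mu$ sends the generator of $\Omega^nK(\ZZ,n)$ to $\id_A$;
\item $\mu\circ\deg_m=(m\cdot\id_A)^*\circ\mu$ as pointed maps, for every $m\geq0$.
\end{enumerate}
\end{lem}
\begin{proof}
By Lemma~\ref{lem:truncated} and the universal property of $\Tr{\Sn n}_n$, we have equivalences
\[
  \bigl(K(\ZZ,n)\pto F_n(A)\bigr)\simeq\bigl(\Sn n\pto F_n(A)\bigr)\simeq\Omega^nF_n(A)\simeq(A\pto A).
\]
Let $\mu$ correspond to $\id_A$. This gives (i).

Precomposition with $\deg_m$ replaces an $n$-loop by its $m$-fold concatenation, so $\mu\circ\deg_m$ corresponds to $m\cdot\id_A$. For any $r:A\pto A$, naturality of $\theta$ shows that $r^*\circ\mu$ corresponds to $\id_A\circ r=r$. Taking $r=m\cdot\id_A$ gives (ii).
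\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extension}]
Take $n=k+1$ and put $B:=F_{k+1}(\Sn k)$. Since $B\peq\Omega^kA_{k+1}\peq A_1$, we can fix a pointed equivalence $\Omega B\peq A$. We use it to regard $x$ as an element of $\pi_{k+1}(B)$. It then suffices to construct a map $K(\ZZ/m,k)\pto\Omega B$ that sends $1$ to $x$.

The equivalence $\theta_{\Sn k}$ induces an isomorphism of groups $\pi_{k+1}(B)\cong\Tr{\Sn k\pto A}_0$. As our goal is a proposition, we may pick a map $a:\Sn k\pto A$ representing the image of $x$, and an identification of $m\cdot a$ with the constant map. Define
\[
  \nu:=a^*\circ\mu:K(\ZZ,k+1)\pto B .
\]
By Lemma~\ref{lem:mu}(i) and naturality of $\theta$, the image of the generator under $\nu$ corresponds to $\id_A\circ a=a$. So $\nu$ sends $1$ to $x$ on $\pi_{k+1}$. If $m=0$, then $\Omega\nu$ is the required map.

Now let $m\geq1$. By Lemma~\ref{lem:mu}(ii),
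\[
  \nu\circ\deg_m=a^*\circ(m\cdot\id_A)^*\circ\mu=\bigl((m\cdot\id_A)\circ a\bigr)^*\circ\mu=(m\cdot a)^*\circ\mu .
\]
The right-hand side is the constant pointed map, because $m\cdot a$ is constant. This identification is a commuting square from $\deg_m$ to the map $\mathbf 1\to B$. On fibers it induces a pointed map
\[
  g:\fib(\deg_m)\pto\Omega B .
\]
By naturality of connecting maps, the composite of $g$ with $\Omega K(\ZZ,k+1)\pto\fib(\deg_m)$ is $\Omega\nu$, up to inversion of loops.

The long exact sequence of $\deg_m$ shows that the truncated type $\fib(\deg_m)$ is a $K(\ZZ/m,k)$, and that the connecting map induces the projection $\ZZ\to\ZZ/m$ on $\pi_k$. Hence $g$ sends $1$ to $\pm x$. If the sign is negative, we precompose with the map induced by $-1$ on $\ZZ/m$.
\end{proof}

Since $K(\ZZ,k)$ has no homotopy above degree $k$, the case $m=0$ has the following consequence.

\begin{cor}
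If $A$ is central and $j>k\geq1$, then $x\circ\alpha=0$ for all $x:\pi_k(A)$ and $\alpha:\pi_j(\Sn k)$. \qed
\end{cor}

\section{Central types with finitely presented homotopy groups}\label{sec:fp}

We can now give the positive answer under a finiteness hypothesis.

\begin{thm}\label{thm:fp}
Let $A$ be central and let $t\geq1$. If $\pi_1(A),\dots,\pi_t(A)$ are finitely presented, then there merely is a pointed equivalence
\[
  \Tr A_t\peq\prod_{k=1}^tK(\pi_k(A),k).
\]
In particular, every truncated central type with finitely presented homotopy groups splits.
\end{thm}
\begin{proof}
All the groups $\pi_k(A)$ are abelian, since $A$ is a loop space. By the Smith normal form, which is constructively valid over $\ZZ$~\cite[Ch.~V]{MRR}, a finitely presented abelian group is merely a finite direct sum of groups $\ZZ/m$ with $m\geq0$. Our goal is a proposition and only finitely many choices occur. So we may fix decompositions
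\[
  \pi_k(A)\cong\bigoplus_{j=1}^{r_k}\ZZ/m_{kj}\qquad(1\leq k\leq t),
\]
with generators $x_{kj}$. By Theorem~\ref{thm:extension}, we may also fix pointed maps $g_{kj}:K(\ZZ/m_{kj},k)\pto A$ that send $1$ to $x_{kj}$.

Multiplying these maps in $A\peq\Omega A_1$, in any fixed order, gives a pointed map
\[
  g:\prod_{k=1}^t\prod_{j=1}^{r_k}K(\ZZ/m_{kj},k)\pto A
\]
that restricts to $g_{kj}$ on each factor. On $\pi_k$ it induces the chosen decomposition, for every $k\leq t$. The composite of $g$ with $A\to\Tr A_t$ is thus a map of connected $t$-types that is an isomorphism on all homotopy groups. It is an equivalence by Whitehead's theorem for truncated types~\cite[Thm.~8.8.3]{HoTT}. Finally, the product over $j$ is a $K(\pi_k(A),k)$.
\end{proof}

\section{Central \texorpdfstring{$2$}{2}-types and the axiom of choice}\label{sec:choice}

Without finite presentation, the question becomes one about logic.

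\begin{thm}\label{thm:choice}
The following are equivalent:
\begin{enumerate}
\item the axiom of choice;
\item every central $2$-type with torsion $\pi_1$ and torsion-free $\pi_2$ splits.
\end{enumerate}
\end{thm}

The main implication is from (ii) to (i), and it has three steps:
\begin{itemize}
\item we attach a central $2$-type $A_d$ to certain homomorphisms $d$;
\item we show that a splitting of $A_d$ yields a section of the projection onto $\coker d$;
\item we choose $d$ so that such a section decides a proposition, and then so that it yields a choice function.
\end{itemize}

Call a homomorphism of abelian groups $d:N\to N'$ \emph{admissible} if $N$ is uniquely divisible and $N'$ is torsion. Let $A_d$ be the fiber of $K(d,2):K(N,2)\pto K(N',2)$. There is a fiber sequence
\[
  K(N',1)\xrightarrow{\ i\ }A_d\xrightarrow{\ p\ }K(N,2).
\]
So $A_d$ is a connected $2$-type with $\pi_2(A_d)\cong\ker d$, and $i$ identifies $\pi_1(A_d)$ with $\coker d$. The first of these groups is torsion-free and the second is torsion.

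\begin{lem}\label{lem:Ad}
If $d$ is admissible, then $A_d$ is central.
\end{lem}
\begin{proof}
The type $A_d$ is the loop space of the fiber of $K(d,3)$, so it is a connected H-space. A pointed map $A_d\pto\Omega A_d$ lands in the component of the base point, which is a $K(\ker d,1)$. Therefore
\[
  (A_d\pto\Omega A_d)\simeq\bigl(\Tr{A_d}_1\pto K(\ker d,1)\bigr)\simeq\Hom(\coker d,\ker d).
\]
Every homomorphism from a torsion group to a torsion-free group is zero, so this type is contractible. Now apply Theorem~\ref{thm:bcfr}(i).
\end{proof}

The next lemma is elementary. A constructive proof is given in Appendix~\ref{app:proofs}.

\begin{lem}\label{lem:extension}
Let $N\to E\to G$ be a central extension of groups, with $N$ uniquely divisible and $G$ abelian and torsion. Then $E\to G$ has a section that is a homomorphism.
\end{lem}

\begin{prop}\label{prop:section}
If $d$ is admissible and $A_d$ splits, then the projection $N'\to\coker d$ merely has a section that is a homomorphism.
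\end{prop}
\begin{proof}
Write $G:=\coker d$. A splitting provides a map $s:K(G,1)\pto A_d$ that induces the identity of $G$ on $\pi_1$. Let $Y$ be the fiber of $p\circ s$. Its long exact sequence shows that $Y$ is a connected $1$-type, and gives an extension
\[
  N\longrightarrow\pi_1(Y)\longrightarrow G .
\]

This extension is central. Indeed, the points of $Y$ are pairs $(y,q)$, where $q$ is a path from $ps(y)$ to the base point. Loops in $K(N,2)$ act on $Y$ by composition with $q$. The connecting map $\Omega K(N,2)\pto Y$ is this action followed by evaluation $(Y=Y)\pto Y$. By Gottlieb's theorem, in the form of~\cite[Lem.~2.3]{CBKB} and its proof, the image of evaluation on $\pi_1$ is the center of $\pi_1(Y)$.

Lemma~\ref{lem:extension} now gives a section $G\to\pi_1(Y)$. The map $s$ induces a map from $Y$ to the fiber $K(N',1)$ of $p$, hence a homomorphism $\pi_1(Y)\to N'$. This homomorphism commutes with the projections to $G$, because $s$ induces the identity on $\pi_1$. The composite $G\to\pi_1(Y)\to N'$ is the required section.
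\end{proof}

\begin{lem}\label{lem:lem}
Statement \textup{(ii)} of Theorem~\ref{thm:choice} implies the law of excluded middle.
\end{lem}
\begin{proof}
Let $P$ be a proposition, and put
\[
  N:=\{\,q:\QQ\mid (q=0)\vee P\,\},\qquad N':=\QQ/\ZZ .
\]
The restriction $d:N\to N'$ of the projection is admissible. Our goal $P+\neg P$ is a proposition. So by Lemma~\ref{lem:Ad} and Proposition~\ref{prop:section}, we may pick a section $\sigma:\coker d\to\QQ/\ZZ$. Let $z:=\sigma([1/2])$. Equality in $\QQ/\ZZ$ is decidable, so there are two cases.

If $z=0$, then $[1/2]=[z]=0$ in $\coker d$. Hence $N$ merely contains a rational number congruent to $1/2$. That number is nonzero, so $P$ holds.

If $z\neq0$, then $\neg P$ holds. For $P$ would make $d$ surjective, and this would force $z=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:choice}]
Assume (ii). By Lemma~\ref{lem:lem} we may use excluded middle. Let $Y$ be a set, and let $\mathcal S$ be the set of its nonempty subsets. We show that there merely is a function $c:\mathcal S\to Y$ with $c(S)\in S$ for all $S$. The axiom of choice for a family $(Y_x)_{x:X}$ follows by taking $Y=\sum_{x:X}Y_x$.

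Consider the set of pairs $(S,y)$ with $S:\mathcal S$ and $y\in S$. Let $N'$ be the group of finitely supported functions from this set to $\QQ/\ZZ$. Let $N$ be the group of finitely supported functions $f$ from this set to $\QQ$ such that $\sum_{y\in S}f(S,y)=0$ for every $S$. Reduction modulo $\ZZ$ is an admissible homomorphism $d:N\to N'$.

Summing over each $S$ defines a homomorphism $N'\to\bigoplus_{\mathcal S}\QQ/\ZZ$. It is surjective because each $S$ is nonempty. Its kernel is the image of $d$, because finitely many elements of $\QQ/\ZZ$ with sum zero lift to rational numbers with sum zero. So it identifies $\coker d$ with $\bigoplus_{\mathcal S}\QQ/\ZZ$.

By Lemma~\ref{lem:Ad} and Proposition~\ref{prop:section}, we may pick a section of this homomorphism. Its diagonal components are homomorphisms $\sigma_S$ that assign to each $u:\QQ/\ZZ$ a finitely supported function $\sigma_S(u):S\to\QQ/\ZZ$ with sum $u$. We now define $c$.
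\begin{itemize}
\item If $S$ has one element, let $c(S)$ be that element.
\item Suppose that $S$ is finite with $m\geq2$ elements. The function $\sigma_S(1/m)$ is killed by $m$. If it were constant, its sum would be $0$ rather than $1/m$, so it is not constant. Represent its values in $[0,1)$, and let $S'$ be the set of points where it is largest. Then $S'$ is a nonempty proper subset of $S$, and we put $c(S):=c(S')$ by recursion on $m$.
\item If $S$ is infinite, the support $S'$ of $\sigma_S(1/2)$ is finite and nonempty. We put $c(S):=c(S')$.
\end{itemize}
This proves (i).

Conversely, assume choice. Let $A$ be a central $2$-type with $G:=\pi_1(A)$ torsion and $M:=\pi_2(A)$ torsion-free. Its delooping $A_1$ is simply connected. Rationalization of a simply connected type tensors all homotopy groups with $\QQ$~\cite{CORS}. As $G\otimes\QQ=0$, rationalizing and then truncating gives a map
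\[
  A_1\pto K(M\otimes\QQ,3)
\]
that induces the injection $M\to M\otimes\QQ$ on $\pi_3$. Its fiber is a $K(E,2)$ for an extension of abelian groups $(M\otimes\QQ)/M\to E\to G$.

Under choice, divisible abelian groups are injective, so this extension merely splits. A splitting gives a map $K(G,2)\pto A_1$ that is an isomorphism on $\pi_2$. We loop it, and multiply the result with the simply connected cover $K(M,2)\pto A$. This gives a map $K(G,1)\times K(M,2)\pto A$, which is an equivalence by~\cite[Thm.~8.8.3]{HoTT}.
\end{proof}

\section{Central objects in \texorpdfstring{$\infty$}{infinity}-toposes}\label{sec:topos}

We now turn to the models. Let $\XX$ be a Grothendieck $\infty$-topos. Let $\Sp(\XX)$ be its $\infty$-category of spectrum objects, with the smash product $\otimes$ and the standard t-structure~\cite[Sec.~1.3.2]{SAG}. We write $\ZZ$ also for the Eilenberg--Mac~Lane ring spectrum.

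A \emph{complex} is a $\ZZ$-module in $\Sp(\XX)$. It is \emph{connected} if it is $1$-connective, and \emph{truncated} if it is $t$-truncated for some $t$. For $U\in\XX$ we abbreviate $Y\otimes\Sigma^\infty_+U$ to $Y[U]$. For complexes $C$ and $D$, we write
\[
  C\perp D\quad\text{if}\quad\Map_\ZZ(C[U],D)\text{ is contractible for all }U\in\XX .
\]
For truncated $C$, the condition $C\perp\Omega C$ says that the sheaves $\mathcal Ext^i(C,C)$ vanish for all $i<0$.

\begin{thm}\label{thm:topos}\leavevmode
\begin{enumerate}
\item Every central object of $\XX$ is equivalent to $\Omega^\infty C$ for a connected complex $C$ with $C\perp\Omega C$. The complex $C$ is unique up to equivalence.
\item If $C$ is a connected truncated complex with $C\perp\Omega C$, then $\Omega^\infty C$ is central.
\end{enumerate}
Hence $\Omega^\infty$ gives a bijection, on equivalence classes, from the complexes in \textup{(ii)} to the truncated central objects of $\XX$.
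\end{thm}

Part (ii) rests on a comparison of linear and nonlinear maps, which we prove in Appendix~\ref{app:proofs}.

\begin{lem}\label{lem:nonlinear}
Let $C$ be a connected complex and $D$ a truncated complex with $C\perp D$. Then $\Map_\ast(U_+\wedge\Omega^\infty C,\Omega^\infty D)$ is contractible for every $U\in\XX$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:topos}]
Theorem~\ref{thm:bcfr} holds in $\XX$ by~\cite{Shulman}. Its first part says that a pointed object $A$ is central exactly when it is a connected H-space and $\Map_\ast(U_+\wedge A,\Omega A)$ is contractible for all $U$. So (ii) is Lemma~\ref{lem:nonlinear} with $D=\Omega C$.

For (i), the deloopings $A_n$ form a $1$-connective spectrum object $E$ with $\Omega^\infty E=A$. Since every $A_n$ is central,
\begin{equation}\label{eq:stable}
  \Map(E[U],\Omega E)\simeq\lim_n\Map_\ast(U_+\wedge A_n,\Omega A_n)\simeq\ast
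\end{equation}
for all $U$. Taking $U$ terminal, we see that the endomorphism ring spectrum $\End(E)$ has no homotopy in positive degrees. Its connective cover is therefore an ordinary ring $R$.

Maps of $\mathbb E_1$-rings from the connective ring $\ZZ$ to $\End(E)$ factor uniquely through $R$, and ordinary rings form a full subcategory of $\mathbb E_1$-rings~\cite[Sec.~7.1.3]{HA}. There is exactly one ring homomorphism $\ZZ\to R$. So $E$ has a unique $\ZZ$-module structure. Call the resulting complex $C$.

The bar resolution presents $\Map_\ZZ(C[U],\Omega C)$ as a limit of the spaces $\Map(\ZZ^{\otimes q}\otimes E[U],\Omega E)$ for $q\geq0$. Each $\ZZ^{\otimes q}$ is a connective spectrum, so it is built from the sphere spectrum by colimits. Hence these spaces are contractible by \eqref{eq:stable}, and $C\perp\Omega C$.

If $C'$ is another connected complex with $\Omega^\infty C'\simeq A$, then the objects $\Omega^\infty\Sigma^nC'$ are successive connected deloopings of $A$. By Theorem~\ref{thm:bcfr}(ii), the underlying spectrum object of $C'$ is equivalent to $E$. As the module structure is unique, $C'\simeq C$.

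Finally, if $A$ is $t$-truncated, then $A_n$ is $(t+n)$-truncated, so $C$ is truncated. This gives the last assertion.
\end{proof}

For spaces, the classification is explicit and needs no truncation hypothesis.

\begin{cor}\label{cor:spaces}
A pointed space is central if and only if it is weakly equivalent to $\prod_{k\geq1}K(G_k,k)$ for abelian groups $G_k$ such that
\[
  \Hom(G_i,G_j)=0\quad\text{for }j\geq i+1,\qquad
  \Ext(G_i,G_j)=0\quad\text{for }j\geq i+2 .
\]
\end{cor}
\begin{proof}
A connected complex $C$ of abelian groups with homology groups $G_k$ is equivalent to $\bigoplus_k\Sigma^kG_k\simeq\prod_k\Sigma^kG_k$. So $\Omega^\infty C\simeq\prod_kK(G_k,k)$, and for $s\geq0$ we have
\[
  \pi_s\Map_\ZZ(C,\Omega C)\cong\prod_i\Hom(G_i,G_{i+s+1})\times\prod_i\Ext(G_i,G_{i+s+2}).
\]
Thus the stated conditions are equivalent to $C\perp\Omega C$. They are necessary by Theorem~\ref{thm:topos}(i).

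Conversely, assume the conditions and put $A:=\Omega^\infty C$. Each $\Sigma^{j-1}G_j$ is a truncated retract of $\Omega C$, so Lemma~\ref{lem:nonlinear} shows that $\Map_\ast(A,K(G_j,j-1))$ is contractible. The product of these spaces is $\Map_\ast(A,\Omega A)$. Hence $A$ is central.
\end{proof}

\begin{exa}
Suppose that all $G_k$ are finitely generated. The conditions then hold in exactly two situations.
\begin{itemize}
\item All $G_k$ are finite, with pairwise coprime orders.
\item Some $G_j$ is infinite, the only other group that may be nonzero is $G_{j-1}$, and this group is finite of order prime to that of the torsion subgroup of $G_j$.
\end{itemize}
To see this, note that an infinite $G_j$ maps nontrivially to every nonzero group, and that $\Ext(G,G_j)\neq0$ for every nonzero finite group $G$.
\end{exa}

Theorem~\ref{thm:choice} produces central types that do not split in every model where choice fails. Here is a particularly small example.

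\begin{exa}\label{exa:arrow}
Let $\XX$ be the $\infty$-topos whose objects are maps of spaces. Let $A$ be the Bockstein
\[
  \beta:K(\ZZ/2,1)\longrightarrow K(\ZZ,2),
\]
that is, the complexification map $\mathbb RP^\infty\to\mathbb CP^\infty$. It is a connected loop object of $\XX$. The object $A\pto A$ of $\XX$ is the projection
\[
  \Map_\ast(\mathbb RP^\infty,\mathbb RP^\infty)\times_{\Map_\ast(\mathbb RP^\infty,\mathbb CP^\infty)}\Map_\ast(\mathbb CP^\infty,\mathbb CP^\infty)\longrightarrow\Map_\ast(\mathbb CP^\infty,\mathbb CP^\infty).
\]
The three mapping spaces are the discrete sets $\ZZ/2$, $\ZZ/2$ and $\ZZ$. So $A\pto A$ is a set, its loop space $A\pto\Omega A$ is contractible, and $A$ is central.

The homotopy groups of $A$ are $\pi_1=(\ZZ/2\to0)$ and $\pi_2=(0\to\ZZ)$. The product $K(\pi_1,1)\times K(\pi_2,2)$ is the constant map $\mathbb RP^\infty\to\mathbb CP^\infty$, which is not equivalent to $\beta$. Every inhabited object of $\XX$ has a global point, so there is not even a mere equivalence. Thus $A$ does not split.
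\end{exa}

\begin{cor}\label{cor:independent}
The statement that every central type splits is neither provable nor refutable in HoTT.
\end{cor}
\begin{proof}
We use the usual metatheory for the models of~\cite{KL,Shulman}. The statement fails in the model of Example~\ref{exa:arrow}. In the model in spaces, a family of propositions has a section as soon as each of its fibers is nonempty. So there the statement holds, by Corollary~\ref{cor:spaces}.
\end{proof}

\section{Summary and comparison}\label{sec:summary}

The answers obtained above are collected in the following table.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lll}
\hline
Setting & Central types considered & Do they split?\\
\hline
HoTT & truncated, finitely presented $\pi_k$ & yes (Theorem~\ref{thm:fp})\\
HoTT & $2$-types, $\pi_1$ torsion, $\pi_2$ torsion-free & equivalent to choice (Theorem~\ref{thm:choice})\\
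HoTT & all & independent (Corollary~\ref{cor:independent})\\
spaces & all & yes (Corollary~\ref{cor:spaces})\\
\hline
\end{tabular}
\end{center}

Theorem~\ref{thm:topos} explains the pattern. Centrality always forces a type to be a complex. Whether a complex is the sum of its homology groups is a separate matter, governed by $\Ext^2$ and higher extension groups. These vanish for ordinary abelian groups but not for sheaves. The fact that they need not vanish in HoTT is discussed by Christensen and Flaten~\cite{CF}.

For spaces there is a second route to the splitting. Bousfield's key lemma~\cite[Sec.~5]{Bousfield} extends the identity of a central space over its infinite symmetric product. The space is then a retract of a product of Eilenberg--Mac~Lane spaces, and so is such a product itself. We have not seen this consequence recorded, but the classical splitting should be regarded as implicit in Bousfield's work. Likewise, letting the connective cover of an endomorphism ring act on a spectrum is a standard device. Both arguments use coherent structures that are not part of the type theory of~\cite{HoTT}. Lemma~\ref{lem:mu} replaces them with a single map and a single identification.

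Blass~\cite{Blass} proved that the injectivity of divisible abelian groups implies the axiom of choice. The use of functions with prescribed sum to shrink a set, in the proof of Theorem~\ref{thm:choice}, follows his idea. The additions here are the central types $A_d$, the passage from an unstable splitting to an algebraic one, and the preliminary derivation of excluded middle.

\section{Conclusion}\label{sec:conclusion}

The behavior of the circle under evaluation is rare. Among spaces it occurs exactly for the products in Corollary~\ref{cor:spaces}. In type theory it forces a splitting for truncated types with finitely presented homotopy groups, and no proof without choice can remove the finiteness hypothesis.

Two refinements are not proved here. First, we have not shown inside type theory that some choice principle, together with Whitehead's principle, makes every central type split. The proof of Theorem~\ref{thm:fp} multiplies finitely many maps, and arbitrary groups would require a coherent infinite sum. Second, we do not know whether Theorem~\ref{thm:topos}(ii) holds for untruncated complexes in every $\infty$-topos, as it does for spaces.

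\appendix
\section{Proofs}\label{app:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:extension}]
Since $G$ is abelian, all commutators of $E$ lie in $N$. Since $N$ is central, the map $e\mapsto[e,e']$ is a homomorphism $E\to N$ for each $e'$, and it vanishes on $N$. It therefore factors through the torsion group $G$. As $N$ is torsion-free, it is zero. So $E$ is abelian, and we write it additively.

Let $T$ be the torsion subgroup of $E$. The map $T\to G$ is injective because $N$ is torsion-free. For each $e:E$ there merely is an $m\geq1$ with $me\in N$. If $v:N$ satisfies $mv=me$, then $e-v$ lies in $T$ and has the same image in $G$ as $e$. So $T\to G$ is also surjective, and its inverse is the required section.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:nonlinear}]
Call a spectrum object $Y$ \emph{negligible} if $\Map(Y[U],D)$ is contractible for all $U\in\XX$. By adjunction, we must show that $\Sigma^\infty\Omega^\infty C$ is negligible. We use three closure properties.
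\begin{enumerate}[label=(\alph*)]
\item Negligible objects are closed under colimits and extensions.
\item If $Y$ is negligible and $Y'$ is connective, then $Y\otimes Y'$ is negligible. Indeed, this holds for $Y'=\Sigma^\infty_+V$ by definition, and such objects generate the connective ones under colimits and extensions.
\item If $D$ is $t$-truncated, then every $(t+1)$-connective object is negligible.
\end{enumerate}

We first show that the underlying spectrum object of $C$ is negligible. Extension of scalars gives
\[
  \Map(C[U],D)\simeq\Map_\ZZ\bigl((\ZZ\otimes\ZZ)\otimes_\ZZ C[U],\,D\bigr).
\]
Filter the bimodule $\ZZ\otimes\ZZ$ by its Postnikov tower. A bimodule is a module over the connective ring $\ZZ\otimes\ZZ$, and $\pi_0$ of this ring is $\ZZ$. So the layers have the form $\Sigma^iH$, with $i\geq0$ and $H$ an abelian group carrying its usual left and right actions.

The complex $\Sigma^iH\otimes_\ZZ C[U]$ is built from $C[U]$ by colimits. Its space of $\ZZ$-linear maps to $D$ is therefore contractible, since $C\perp D$. The $(t+1)$-connective cover of the bimodule contributes a $(t+1)$-connective complex, whose space of maps to $D$ is contractible as well. Only finitely many layers remain, so $C$ is negligible.

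Next we use the Goodwillie tower of $\Sigma^\infty\Omega^\infty$~\cite{Arone,AK}. For a spectrum $Y$, this is a natural tower $(P_nY)_{n\geq0}$ under $\Sigma^\infty\Omega^\infty Y$ with the following properties:
\begin{itemize}
\item $P_0Y=0$, and the fiber of $P_nY\to P_{n-1}Y$ is $(Y^{\otimes n})_{h\Sigma_n}$;
\item if $Y$ is $1$-connective, then the fiber of $\Sigma^\infty\Omega^\infty Y\to P_nY$ is $(n+1)$-connective.
\end{itemize}

Such a tower also exists for $C$. Write $\XX$ as a left exact localization of a presheaf $\infty$-topos. Sheafification of spectrum objects is t-exact, so $C$ is the sheafification of a presheaf of $1$-connective spectra. Apply the tower to this presheaf objectwise, and sheafify. Sheafification commutes with $\Sigma^\infty$, $\Omega^\infty$, smash products and colimits, so both properties are preserved.

By (a) and (b), each layer $(C^{\otimes n})_{h\Sigma_n}$ is negligible, and hence so is each $P_nC$. By (c), the fiber of $\Sigma^\infty\Omega^\infty C\to P_nC$ is negligible for large $n$. A final application of (a) shows that $\Sigma^\infty\Omega^\infty C$ is negligible.
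\end{proof}

\end{document}
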